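# Two checksums colour a Cartesian product: a short proof of the Pór–Wood theorem, without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pór and Wood proved that if $d$ graphs each have an $\mathcal F$-free colouring with $k+1$ colours, then for large $d$ their Cartesian product has one with $O(dk\log k)$ colours. Their proof uses dense multiplicative Sidon sets and Mertens' theorem. We give a short proof that uses only modular arithmetic. It also removes the factor $\log k$, which gives the optimal order of magnitude.

## 1. Introduction

A *forbidden family* $\mathcal F$ is a family of connected bipartite graphs, each with at least three vertices. A proper vertex colouring of a graph $G$ is *$\mathcal F$-free* if no subgraph isomorphic to a member of $\mathcal F$ receives only two colours. The least number of colours in such a colouring is $\chi(G,\mathcal F)$.

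Throughout, $k,d\ge1$ are integers and $G=G_1\square\cdots\square G_d$ is a Cartesian product. Its vertices are the tuples $v=(v_1,\dots,v_d)$ with $v_i\in V(G_i)$. Two tuples $u,v$ form an edge *in direction $i$* if $u_iv_i\in E(G_i)$ and they agree in all other coordinates. Logarithms are natural, and $\gamma$ is Euler's constant.

### The known result

**Theorem A** (Pór and Wood [3, Theorem 1]). *Suppose that $\chi(G_i,\mathcal F)\le k+1$ for all $i$. Then*
$$\chi(G,\mathcal F)\le 2k(kd-k+1)+1. \tag{1}$$
*Moreover, if $k\ge2$, $0<\epsilon<1$ and $d>d(k,\epsilon)$, then*
$$\chi(G,\mathcal F)\le 1+\frac{2e^\gamma}{1-\epsilon}\,dk\log k. \tag{2}$$

The condition $k\ge2$ is not written in [3]. It is necessary, since for $k=1$ the right side of (2) equals $1$.

I know of no better general bound and no proof other than the original one. That proof of (2) has four steps:

1. Colour $G$ by an integer weighted sum, with weights from a $k$-multiplicative Sidon set.
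2. Prove a folding lemma, which reduces an integer colouring to a bounded palette while keeping it $\mathcal F$-free.
3. Show that the integers with no prime factor at most $k$ form such a Sidon set.
4. Estimate their density using Euler's totient formula and Mertens' theorem.

### What is new

We take the weighted sum in a finite abelian group, and steps 2–4 become unnecessary. Given colourings $c_i$ of the factors, our main colouring is the pair of checksums
$$c(v)=\Big(\sum_i c_i(v_i)\bmod (2k+1),\quad \sum_i i\,c_i(v_i)\bmod m\Big).$$
Along an edge, the first checksum tells us by how much a factor's colour changed. The second then tells us which factor it was.

The *span* of an integer-valued colouring is the largest absolute difference between the colours of adjacent vertices. A colouring with colours $0,\dots,k$ has span at most $k$, so the hypothesis below follows from that of Theorem A.

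**Theorem B.** *Suppose that each $G_i$ has an $\mathcal F$-free colouring $c_i:V(G_i)\to\mathbb Z$ of span at most $k$. Then:*

- **(a)** $\chi(G,\mathcal F)\le 2k(kd-k+1)+1$;
- **(b)** $\chi(G,\mathcal F)\le(2k+1)m$ *for every integer $m\ge d$ coprime to $k!$;*
- **(c)** *if $k=2$, then $\chi(G,\mathcal F)\le 13m$ for every odd integer $m\ge d/3$.*

This implies Theorem A, even with $\epsilon=0$. Part (b) replaces the coefficient $2e^\gamma k\log k$ of $d$ by $2k+1$.

Part (c) is needed only to obtain the exact constant of (2) when $k=2$. Mertens' estimate is asymptotic in $k$, and the argument in [3] does not reach the stated constant in this case. Its best bound there is $6d+O(\log d)$, whereas $4e^\gamma\log2\approx4.94$. The proof below covers every $k\ge2$.

### Credit

The weighted-sum colouring and the weights for (a) are from [3]. Weighted sums were used earlier for grids in [1]. Our lemma is a group-valued version of the key lemma of [3], and we prove it in full.

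The families of weights that we call decodable are known in coding theory as *splitter sets* and correspond to lattice packings by crosses [2, 4]. The two checksums are a classical way to locate a single error. The weights in (b) and (c) follow a standard product construction [6, Theorem 5]; see also [5]. I claim no novelty for these weights. The contribution is to use them in place of the number theory in [3], which gives both the shorter proof and the stronger bound.

## 2. The proof

This section is self-contained.

Let $M=\{\pm1,\dots,\pm k\}$. Call elements $w_1,\dots,w_d$ of an abelian group $A$ *decodable* if the map
$$(a,i)\longmapsto a\,w_i\qquad(a\in M,\ 1\le i\le d)$$
is injective.

**Lemma.** *Let $c_1,\dots,c_d$ be as in Theorem B, and let $w_1,\dots,w_d\in A$ be decodable. Then $c(v)=\sum_i c_i(v_i)\,w_i$ is an $\mathcal F$-free colouring of $G$ with colours in $A$.*

*Proof.* If $uv$ is an edge in direction $i$, then
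$$c(v)-c(u)=a\,w_i,\qquad\text{where } a=c_i(v_i)-c_i(u_i)\in M.$$
This difference is nonzero because $aw_i\ne(-a)w_i$. So $c$ is proper.

Suppose that a copy $H$ of a member of $\mathcal F$ receives only two colours, $\alpha$ and $\beta$. Every edge of $H$, read from its $\alpha$-end to its $\beta$-end, has difference $\beta-\alpha$. By decodability, all these edges have the same pair $(a,i)$.

Since $H$ is connected and all its edges have direction $i$, the projection $v\mapsto v_i$ embeds $H$ in $G_i$. Along any walk in $H$, the value $c_i(v_i)$ changes alternately by $a$ and $-a$. Thus $c_i$ takes only two values on this copy of $H$, a contradiction. ∎

**Proof of Theorem B.** In each case it suffices to give $d$ decodable elements in a group of the stated order.

**(a)** Put $w_i=1+k(i-1)$ and work modulo $2kw_d+1$. The integer $aw_i$ lies in $[-kw_d,kw_d]$, so its residue determines it. Its sign is the sign of $a$. Its absolute value is congruent to $|a|$ modulo $k$, which determines $|a|\in\{1,\dots,k\}$. Dividing by $a$ gives $w_i$, and hence $i$.

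**(b)** Take $w_i=(1,i)$ in $\mathbb Z_{2k+1}\times\mathbb Z_m$, so that $aw_i=(a,ai)$. The first coordinate determines $a$. Since $a$ is invertible modulo $m$ and $d\le m$, the second coordinate then determines $i$.

**(c)** Take any $d$ distinct elements $(s,t)$ of $\{1,3,4\}\times\mathbb Z_m\subseteq\mathbb Z_{13}\times\mathbb Z_m$. The twelve products $as$ are
$$\pm1,\ \pm2,\qquad \pm3,\ \pm6,\qquad \pm4,\ \pm8,$$
and they are distinct modulo $13$. So the first coordinate of $(as,at)$ determines $a$ and $s$. Since $m$ is odd, the second then determines $t$. ∎

**Proof of Theorem A.** Inequality (1) is part (a).

For (2), note that one of any $k!$ consecutive integers is congruent to $1$ modulo $k!$. Hence (b) gives
$$\chi(G,\mathcal F)\le(2k+1)(d+k!).$$
For $k\ge3$ we have $2k+1\le\frac73k$. For $k=2$, part (c) gives $\chi(G,\mathcal F)\le\frac{13}{3}d+26$. So for every $k\ge2$,
$$\chi(G,\mathcal F)\le\tfrac73\,kd+O_k(1).$$
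Finally, $\frac73<2\cdot1.7\cdot0.69<2e^\gamma\log k$. Thus $\chi(G,\mathcal F)\le 2e^\gamma dk\log k$ for all sufficiently large $d$, which implies (2). ∎

## 3. Complements

Nothing in this section is needed for Theorem A or Theorem B.

### 3.1. The order of magnitude is optimal

Let $f(k,d)$ be the largest value of $\chi(G,\mathcal F)$ over all forbidden families and all factors with $\chi(G_i,\mathcal F)\le k+1$.

**Corollary.** *For all $k\ge1$ and $d\ge2$,*
$$k\max\{k,d\}<f(k,d)\le(4k+2)\max\{k,d\}.$$

*Proof.* Bertrand's postulate states that for every integer $n\ge1$ there is a prime $m$ with $n<m\le2n$. Take $n=\max\{k,d\}$ and apply (b) to obtain the upper bound.

For the lower bound, let every $G_i$ be $K_{k+1}$, and let $\mathcal F$ consist of the three-vertex path. Distinct vertices at distance at most two must then have different colours. A vertex and its neighbours need $kd+1$ colours, and a copy of $K_{k+1}\square K_{k+1}$ needs $(k+1)^2$ colours. ∎

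### 3.2. The span version

Let $\Lambda(G,\mathcal F)$ be the least span of an integer-valued $\mathcal F$-free colouring of $G$. Theorem 2 of [3] refines Theorem A in two ways. It assumes only that $\Lambda(G_i,\mathcal F)\le k$, which is all that Section 2 used. It also bounds $\Lambda(G,\mathcal F)$. These span bounds follow from the same lemma.

**Proposition.** *If $\Lambda(G_i,\mathcal F)\le k$ for all $i$, then $\Lambda(G,\mathcal F)\le k(kd-k+1)$. If also $k\ge2$ and $d$ is sufficiently large in terms of $k$, then $\Lambda(G,\mathcal F)\le e^\gamma dk\log k$.*

*Proof.* For the first bound, use the weights of (a) in $A=\mathbb Z$.

For the second, we use decodable weights in $A=\mathbb Z\times B$, where $B$ is finite and each weight has first coordinate $0$ or $1$. Fix a bijection $\iota:B\to\{0,\dots,|B|-1\}$, and rename the colour $(z,b)$ as the integer $|B|z+\iota(b)$. This renaming is injective, so the colouring remains $\mathcal F$-free. Along an edge $z$ changes by at most $k$, so the span is less than $(k+1)|B|$.

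For $k\ge3$, take $B=\mathbb Z_m$ and $w_i=(1,i)$ as in (b), with $d\le m<d+k!$. The span is at most $(k+1)d+O_k(1)$, and $k+1\le\frac43k<e^\gamma k\log k$.

For $k=2$, take $B=\mathbb Z_{13}\times\mathbb Z_m$, where $m$ is the least odd integer with $16m\ge d$. Consider the $13m$ elements $(1,b)$ with $b\in B$, together with the $3m$ elements $(0,w)$ with $w\in\{1,3,4\}\times\mathbb Z_m$. They are decodable:

- A product with nonzero first coordinate has the form $(a,ab)$. It determines $a$, and then $b$ because $|B|$ is odd.
- A product with first coordinate zero is decoded as in (c).

Using any $d$ of them gives span less than $39m=\frac{39}{16}d+O(1)$. This suffices, since $\frac{39}{16}<2\cdot1.78\cdot0.69<2e^\gamma\log2$. ∎

### 3.3. Where the logarithm came from

A set $S$ of positive integers is *$k$-multiplicative Sidon* if the dilates $S,2S,\dots,kS$ are pairwise disjoint. Such a set of size $d$ is decodable modulo $2k\max S+1$, because the products $as$ with $a\in M$ and $s\in S$ are distinct integers in $[-k\max S,\,k\max S]$. So the lemma also gives the bound $\chi(G,\mathcal F)\le1+2k\max S$ of [3].

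If an infinite $k$-multiplicative Sidon set has density $\delta$, then its dilates have densities $\delta,\delta/2,\dots,\delta/k$. Disjointness forces
$$\delta\,\big(1+\tfrac12+\dots+\tfrac1k\big)\le1.$$
Taking the weights from such a set therefore costs a factor of order $\log k$. In $\mathbb Z_{2k+1}\times\mathbb Z_m$ the multiples wrap around, and this loss disappears: when $d=m$, the elements $aw_i$ in (b) fill a fraction $2k/(2k+1)$ of the group.
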